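# Rotation numbers and the homotopy type of definably compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berarducci and Mamino proved that the Lie group $G/G^{00}$ determines the definable homotopy type of a definably compact, definably connected group $G$, in an equivariant form. We give a short proof of their full theorem. One limit formula, an analogue of Poincaré's rotation number, replaces the comparison of fundamental groupoids, compact domination, and the theorem $\dim G=\dim G/G^{00}$. The equivalences we obtain also approximate the given Lie isomorphism as closely as we wish. The local comparison theorem, which was the main tool of the original proof, then follows as a corollary.

## 1. Introduction

Let $M$ be a sufficiently saturated o-minimal expansion of a real closed field, and fix a field embedding $\mathbb R\subset M$. For a definable group $G$, let $G^{00}$ be its smallest type-definable subgroup of bounded index, and let $\tau\colon G\to LG:=G/G^{00}$ be the projection. A subset of $LG$ is closed when its preimage is type-definable. This makes $LG$ a compact Lie group [BOPP].

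Definable groups carry their group topology [P88]. We embed them in some $M^n$ as subspaces, so "definably compact" means closed and bounded. Maps, paths and homotopies between definable sets are definable and continuous. A map of groups is *pointed* if it preserves the identity.

**Theorem.** *Let $G,G'$ be definably compact, definably connected groups, and let $\psi\colon LG\to LG'$ be a Lie isomorphism. Let $\Gamma\le G$ be finite and put $N=\Gamma[G,G]$. There are a subgroup $N'\le G'$, maps $f\colon G\to G'$ and $g\colon G'\to G$, and homotopies $F$ from $\mathrm{id}_G$ to $gf$ and $F'$ from $\mathrm{id}_{G'}$ to $fg$, such that:*

- **(a)** *$f$ and $g$ restrict to mutually inverse isomorphisms between $N$ and $N'$, and $f([G,G])=[G',G']$.*
- **(b)** *For $n\in N$, $x\in G$ and all $t$, we have $f(nx)=f(n)f(x)$, $F_t(nx)=nF_t(x)$ and $F_t(n)=n$. The same holds for $g,F',N'$.*
- **(c)** *$\tau'f=\psi\tau$ on $N$.*

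*Given compatible metrics on $LG,LG'$ and a real $\varepsilon>0$, we can also arrange that:*

- **(d)** *$\tau'f$, $\tau g$, $\tau F_t$, $\tau'F'_t$ are everywhere within $\varepsilon$ of $\psi\tau$, $\psi^{-1}\tau'$, $\tau$, $\tau'$ respectively.*

*Parts (a) and (b) also hold over a model that is not saturated.*

### Previous results

Parts (a)–(c), for central $\Gamma$, are the main theorem of Berarducci and Mamino [BM, Theorem 10.7]. Their proof constructs a morphism from the definable fundamental groupoid of $G$ to that of $LG$, and shows that it is equivariant and natural. It needs the fact that $G^{00}$ is an intersection of definably simply connected sets [Be09], which rests on compact domination [HP, HPP11]. It also uses $\dim G=\dim LG$ [HPP08].

Baro [Ba] independently gave a short proof that $G$ and $G'$ are definably homotopy equivalent, assuming only that $LG$ and $LG'$ are homotopy equivalent. He takes as input the dimension theorem and the isomorphisms $\pi_n(G)\cong\pi_n(LG)$ of [BMO], whose proof uses [Be09]. His theorem does not include (a)–(c).

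Later, Mamino [Ma] showed that $G$ is definably homeomorphic to $[G,G]\times G/[G,G]$. Achille and Berarducci [AB] extended the local comparison of [BM] to all homotopy groups, again through compact domination.

### What is new

The difficulty lies in the centre. Even on a circle, the automorphism $c\mapsto 2c$ of the $5$-torsion extends to no equivariant homotopy equivalence, because the degree would be $2$ modulo $5$. So one must show that the action of $\psi$ on torsion comes from an isomorphism of definable fundamental groups.

For abelian $A$, Proposition 3 does this by giving an explicit isomorphism
$$LA\;\cong\;(\pi_1(A)\otimes\mathbb R)/\pi_1(A).$$
Its proof uses only finiteness of homotopy classes in definable families and a geometric series. The same formula gives (d), which is not in [BM] or [Ba].

We do not invoke compact domination, the dimension theorem, the count of torsion points in [EO], or any earlier comparison between the topologies of $G$ and $LG$. We keep from [BM] the plan of treating the centre and the commutator subgroup separately, and the use of finite coverings to get equivariance. No result of [BM] is assumed.

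## 2. Background

Besides elementary o-minimality [vdD], we use the following four facts. The structure theorem (F4) is also an input to both earlier proofs.

**(F1)** Suppose a bounded definable function $Y\times[0,1]\to M^n$ is continuous in its second variable. Then $Y$ has a finite partition into cells $Y_i$ such that the function is continuous on each $Y_i\times[0,1]$ ([vdD, Chapter 6, §2], [Sp]).

**(F2)** A definable abelian group $A$ has finite $k$-torsion $A[k]$ for each $k\geq1$ [St]. A surjective definable homomorphism with finite kernel between definably connected groups is a definable covering. In particular, multiplication by $k$ on a definably connected abelian group is a covering [EO, 2.11, 2.12]. Paths and homotopies lift uniquely along definable coverings once an initial lift is given [BO, 4.10].

**(F3)** Let $X,Y$ be pointed compact real semialgebraic sets. The natural functions between sets of pointed homotopy classes
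$$[X,Y]_{\rm top}\longleftarrow[X,Y]_{\rm semialg}\longrightarrow[X(M),Y(M)]_{\rm def}$$
are bijections, and are isomorphisms on homotopy groups ([DK, Chapter III], [BO, §§3–4]).

**(F4)** Let $G$ be definably compact and definably connected, and put $Z=Z(G)^0$ and $S=[G,G]$. Then $S$ is definable and $G=ZS$. Moreover, $S$ is definably isomorphic to $K(M)$ for a compact connected real semialgebraic group $K$ with finite centre [HPP11, 4.4, 6.4].

Call a homomorphism from a definable group to a compact Lie group *tame* if preimages of closed sets are type-definable. The next criterion is essentially known [BOPP, Be07].

**Lemma 1.** *If $\varphi\colon G\to K$ is tame with torsion-free kernel, then $\ker\varphi=G^{00}$. Thus $\varphi$ identifies $LG$ with a closed subgroup of $K$.*

*Proof.* The kernel is type-definable of bounded index, so it contains $G^{00}$. Conversely, let $x\in\ker\varphi$. The centre $A$ of the centralizer of $x$ is a definable abelian group containing $x$.

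Since $A[k]$ is finite, $kA$ has the same dimension as $A$, and hence finite index. So $kA^{00}$ is type-definable of bounded index in $A$, and $kA^{00}=A^{00}$. The compact Lie group $(A\cap\ker\varphi)/A^{00}$ is therefore the quotient of a torsion-free abelian group by a divisible subgroup. It is torsion-free, hence trivial. Thus $x\in A^{00}\subseteq G^{00}$.

The induced injection $LG\to K$ is continuous, and $LG$ is compact. ∎

**Example.** Let $K$ be a compact real semialgebraic group. The standard part homomorphism $\mathrm{st}\colon K(M)\to K$ is tame and onto. In $K$, the identity is the only solution of $x^k=1$ within some real radius of the identity. This transfers to $M$, so the kernel is torsion-free. Hence $L(K(M))=K$ and $\tau=\mathrm{st}$.

## 3. The rotation homomorphism

In Sections 3 and 4, $A$ and $B$ are definably compact, definably connected abelian groups, written additively.

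Let $\widetilde A$ be the group of paths in $A$ starting at $0$, modulo homotopy with fixed endpoints, under pointwise addition. The endpoint homomorphism $p$ gives an exact sequence of abstract groups
$$0\longrightarrow\Lambda\longrightarrow\widetilde A\xrightarrow{\ p\ }A\longrightarrow0,\qquad \Lambda=\pi_1(A).$$
A loop $\ell$ followed by a path $a$ has class $[\ell]+[a]$, because the concatenation is a pointwise sum of reparametrizations.

By (F2), multiplication by $k$ is bijective on $\widetilde A$. In particular $\Lambda$ is torsion-free. It is finitely generated by triangulation and (F3). So $\Lambda$ is a lattice in the finite-dimensional real vector space $V=\Lambda\otimes\mathbb R$. Fix a norm on $V$.

**Lemma 2.** *In a definable family of loops $(\ell_y)_{y\in Y}$ at $0$, the class $[\ell_y]\in\Lambda$ takes finitely many values, each on a definable set.*

*Proof.* Partition $Y$ as in (F1). Two points of one cell are joined by a path in that cell, and this path gives a homotopy between their loops. ∎

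Choose a definable family $(a_x)_{x\in A}$ of paths from $0$ to $x$, with $a_0$ constant. No continuity in $x$ is required. For instance, triangulate $A$ with $0$ as a vertex, follow a fixed edge path to a vertex of the simplex containing $x$, and go straight to $x$. Define
$$q\colon\widetilde A\to\Lambda,\qquad q(\xi)=\xi-[a_{p(\xi)}].$$

**Proposition 3.** *The limit*
$$r(\xi)=\lim_{n\to\infty}2^{-n}q(2^n\xi)$$
*defines a homomorphism $r\colon\widetilde A\to V$. It is the identity on $\Lambda$ and is bounded on every definable family of paths. The induced homomorphism $\rho\colon A\to V/\Lambda$ has torsion-free kernel $A^{00}$ and induces a Lie isomorphism $LA\cong V/\Lambda$.*

*Proof.* For $x=p(\xi)$ and $y=p(\eta)$,
$$q(\xi+\eta)-q(\xi)-q(\eta)=[a_x+a_y-a_{x+y}].$$
By Lemma 2, the right side has norm at most some real constant $C$. Put $r_n(\xi)=2^{-n}q(2^n\xi)$. Then
$$\|r_{n+1}(\xi)-r_n(\xi)\|\le2^{-n-1}C,\qquad \|r_n(\xi+\eta)-r_n(\xi)-r_n(\eta)\|\le2^{-n}C.$$
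So $r_n$ converges to a homomorphism $r$, and $\|r-r_n\|\le2^{-n}C$ everywhere. Like $q$, it is the identity on $\Lambda$. By Lemma 2, $q=r_0$ is bounded on definable families, and hence so is $r$.

*The homomorphism $\rho$ is tame.* By Lemma 2, the function
$$\rho_n(x)=r_n[a_x]+\Lambda=2^{-n}[\,2^na_x-a_{2^nx}\,]+\Lambda$$
takes finitely many values, each on a definable set. For nonempty closed $D\subseteq V/\Lambda$, the set
$$\rho^{-1}(D)=\bigcap_n\{x:\operatorname{dist}(\rho_n(x),D)\le2^{-n}C\}$$
is therefore type-definable.

*Its kernel is torsion-free.* Suppose $x=p(\xi)$, $kx=0$ and $\rho(x)=0$. Then $k\xi$ and $r(\xi)$ lie in $\Lambda$, and $k\xi=r(k\xi)=k\,r(\xi)$. Since $\widetilde A$ is torsion-free, $\xi=r(\xi)\in\Lambda$. So $x=0$.

By Lemma 1, $\rho$ identifies $LA$ with a closed subgroup of $V/\Lambda$. This subgroup is dense, because $r(\widetilde A)$ is divisible and contains $\Lambda$. ∎

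For $A=[0,1)$ with addition modulo $1$ and $a_x(t)=tx$, the number $r_n[a_x]$ is $x$ truncated to $n$ binary digits. Thus $\rho$ is a standard part map built from binary expansions.

The limit is the classical homogenization of a quasimorphism, which goes back to Poincaré. Finite-valued definable cocycles for universal covers appear in [HPP11, §8], and [GK] relates such cocycles to model-theoretic connected components. I have not found this description of $LA$ in the literature.

From now on we identify $LA$ with $V_A/\Lambda_A$, and $\tau$ with $\rho$.

## 4. The abelian case

The following lemma is essentially due to Berarducci, Mamino and Otero [BMO]. We recall their argument.

**Lemma 4.** *The assignment $v\mapsto v_*$ is a bijection from pointed homotopy classes of maps $A\to B$ onto $\operatorname{Hom}(\Lambda_A,\Lambda_B)$.*

*Proof.* Triangulate $A$ and $B$ as $X(M)$ and $Y(M)$, with $X,Y$ compact real polyhedra. By (F3), the addition of $B$ makes $Y$ an H-space. By Serre's theorem, a finite connected H-space has finitely generated homotopy groups [Wh, XIII.7.14].

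For $n\ge2$, the covering $x\mapsto kx$ induces an automorphism of $\pi_n(B)$. This automorphism is multiplication by $k$, since the group law of $\pi_n(B)$ is pointwise addition. Thus $\pi_n(Y)\cong\pi_n(B)$ is finitely generated and divisible, hence zero.

So $Y$ is a $K(\Lambda_B,1)$, and $[X,Y]_{\rm top}=\operatorname{Hom}(\Lambda_A,\Lambda_B)$ [Ha, 1B.9]. Apply (F3). ∎

For a pointed map $v\colon A\to B$, we also write $v_*$ for the induced homomorphisms $V_A\to V_B$ and $LA\to LB$. Define
$$\delta_v(x)=r[v\circ a]-v_*r[a]\in V_B,$$
where $a$ is any path from $0$ to $x$. Preceding $a$ by a loop $\ell$ adds $v_*[\ell]$ to both terms, so the choice of $a$ does not matter. Taking $a=a_x$ shows that $\delta_v$ is bounded and $\delta_v(0)=0$.

**Lemma 5.** *Let $u,v\colon A\to B$ be pointed maps with $k\,u(x)=v(kx)$ for all $x$. Then for $x\in A$ and $c\in A[k]$,*
$$u(x+c)=u(x)+u(c),\qquad \rho(u(x))=v_*\rho(x)+\tfrac1k\,\delta_v(kx)\pmod{\Lambda_B}.$$

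*Proof.* The map $x\mapsto u(x+c)-u(x)$ takes values in the finite set $B[k]$. So it is constant, with value $u(c)$. For a path $a$ from $0$ to $x$,
$$k\,r[u\circ a]=r[v\circ(ka)]=k\,v_*r[a]+\delta_v(kx).$$
Divide by $k$ and reduce modulo $\Lambda_B$. ∎

**Proposition 6.** *Let $\psi\colon LA\to LB$ be a Lie isomorphism. For each $k\ge1$ there are pointed maps $u\colon A\to B$ and $u'\colon B\to A$, and pointed homotopies $H$ from $\mathrm{id}_A$ to $u'u$ and $H'$ from $\mathrm{id}_B$ to $uu'$, such that for $c\in A[k]$,*
$$u(x+c)=u(x)+u(c),\qquad \rho u(c)=\psi\rho(c),\qquad H_t(x+c)=H_t(x)+c.$$
*As $k\to\infty$, we have $\rho u\to\psi\rho$ and $\rho H_t\to\rho$, uniformly in $x$ and $t$. The symmetric statements hold for $u'$ and $H'$.*

*Proof.* The isomorphism of tori $\psi\colon V_A/\Lambda_A\to V_B/\Lambda_B$ comes from an isomorphism $\lambda\colon\Lambda_A\to\Lambda_B$. Lemma 4 gives pointed maps $v,v'$ inducing $\lambda,\lambda^{-1}$, and a pointed homotopy $h$ from $\mathrm{id}_A$ to $v'v$. We choose these independently of $k$.

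The maps $x\mapsto k\,v(x)$ and $x\mapsto v(kx)$ both induce $k\lambda$, so a pointed homotopy joins them. Lift it along multiplication by $k$, starting at $v$. The lift ends at a pointed map $u$ with $k\,u(x)=v(kx)$. Lemma 5 gives all the assertions about $u$, because $\delta_v$ is bounded and vanishes at $0$. Construct $u'$ from $v'$ in the same way.

Next lift $h_t(kx)$, starting at $\mathrm{id}_A$, to get $H$ with $k\,H_t(x)=h_t(kx)$. For $c\in A[k]$, the path $t\mapsto H_t(c)$ lies in the finite set $A[k]$, so $H_t(c)=c$. Also,
$$k\,u'u(x)=v'v(kx)=k\,H_1(x).$$
So $u'u-H_1$ takes values in $A[k]$. It vanishes at $0$, hence everywhere.

Finally, apply Lemma 5 to $H_t$ and $h_t$. Here $(h_t)_*=\mathrm{id}$, and $\delta_{h_t}$ is bounded uniformly in $t$ because the paths $h_t\circ a_x$ form one definable family. This gives the assertions about $H$. The construction of $H'$ is symmetric. ∎

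## 5. The semisimple case

As in [BM], we use the adjoint representation, but we need no reduction to centreless groups.

**Proposition 7.** *Let $K,K'$ be compact connected real semialgebraic groups with finite centres. Every Lie isomorphism $\varphi\colon K\to K'$ is semialgebraic. Hence it extends to a definable isomorphism $\sigma\colon K(M)\to K'(M)$ with $\mathrm{st}\circ\sigma=\varphi\circ\mathrm{st}$.*

*Proof.* The adjoint representations are semialgebraic, being derivatives of conjugation in semialgebraic charts. The differential $d\varphi$ is linear. So
$$E=\{(x,y)\in K\times K':\operatorname{Ad}(y)\circ d\varphi=d\varphi\circ\operatorname{Ad}(x)\}$$
is semialgebraic. The equation says $\operatorname{Ad}(y)=\operatorname{Ad}(\varphi(x))$, that is, $y\in\varphi(x)Z(K')$.

Thus $E$ is a finite disjoint union of translates of the graph of $\varphi$, which is closed and connected. The graph is therefore a connected component of $E$, and so is semialgebraic. Its extension to $M$ commutes with standard parts by continuity. ∎

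## 6. Proof of the theorem

Identify $LG$ and $LG'$ by $\psi$, and call this group $L$. Write $G=ZS$ and $G'=Z'S'$ as in (F4). We return to multiplicative notation.

**Matching the factors.** By Proposition 3 and the example in Section 2, $Z^{00}$ and $S^{00}$ are torsion-free. Their intersection lies in the finite group $Z\cap S$, so it is trivial. Hence $Z^{00}S^{00}\cong Z^{00}\times S^{00}$ is torsion-free. This subgroup is type-definable of bounded index, so it contains $G^{00}$. Thus $G^{00}$ is torsion-free.

By Lemma 1, $\tau$ identifies $LZ$ with $\tau(Z)$ and $LS$ with $\tau(S)$. Clearly $\tau(S)=[L,L]$. Also $L=\tau(Z)\tau(S)$, where $\tau(Z)$ is a central torus and $\tau(S)$ has finite centre. So $\tau(Z)=Z(L)^0$. The same holds for $G'$, and therefore
$$\tau(Z)=\tau'(Z'),\qquad\tau(S)=\tau'(S').$$
Proposition 7 now gives a definable isomorphism $\sigma\colon S\to S'$ with $\tau'\sigma=\tau$.

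**Choosing $k$.** If $zs$ has finite order $m$, with $z\in Z$ and $s\in S$, then $z^m\in Z\cap S$, so $z$ has finite order. We can therefore choose an arbitrarily large $k$ with
$$Z\cap S\subseteq Z[k],\qquad Z'\cap S'\subseteq Z'[k],\qquad N\subseteq Z[k]S.$$
Take $u,u',H,H'$ from Proposition 6, applied to $Z$, $Z'$ and this $k$.

Let $c\in Z\cap S$. The elements $u(c)$ and $\sigma(c)$ commute, have finite order, and have the same image in $L$. Since $G'^{00}$ is torsion-free, $u(c)=\sigma(c)$. Likewise $u'=\sigma^{-1}$ on $Z'\cap S'$.

**The maps.** For $z\in Z$, $s\in S$, $z'\in Z'$ and $s'\in S'$, put
$$\begin{aligned}
f(zs)&=u(z)\,\sigma(s), & F_t(zs)&=H_t(z)\,s,\\
g(z's')&=u'(z')\,\sigma^{-1}(s'),\qquad & F'_t(z's')&=H'_t(z')\,s'.
\end{aligned}$$
Replacing $(z,s)$ by $(zc,c^{-1}s)$ with $c\in Z\cap S$ does not change the values, and similarly in $G'$. So these are well-defined definable functions. They are continuous because $Z\times S\to G$ and $Z'\times S'\to G'$ are coverings. By construction, $F$ joins $\mathrm{id}_G$ to $gf$, and $F'$ joins $\mathrm{id}_{G'}$ to $fg$.

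The identities of Proposition 6 give (b) and (c) with $Z[k]S$ and $Z'[k]S'$ in place of $N$ and $N'$. The maps $f$ and $g$ carry these two subgroups into each other, and $F_1,F_1'$ fix them pointwise. So the restrictions are mutually inverse isomorphisms. Also $f(S)=S'$. Putting $N'=f(N)$ proves (a)–(c).

For $x=zs$ we have
$$\tau'f(x)\,\tau(x)^{-1}=\tau'u(z)\,\tau(z)^{-1},\qquad \tau F_t(x)\,\tau(x)^{-1}=\tau H_t(z)\,\tau(z)^{-1}.$$
Both tend uniformly to $1$ as $k\to\infty$, and similarly for $g$ and $F'$. This proves (d).

**Arbitrary models.** Suppose $G,G',\Gamma$ are given in a model $M_0$, and the Lie groups are computed in a saturated $M\succ M_0$. By (F4) and saturation, every element of $[G,G]$ is a product of boundedly many commutators, and likewise in $G'$. Hence $N$ and both commutator subgroups are defined by the same formulas in $M_0$ and $M$. Conditions (a) and (b) are then first-order conditions on the parameters defining $f,g,F,F'$. So suitable parameters exist in $M_0$. ∎

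## 7. Two consequences

This section is not needed for the theorem. It recovers the other two results announced in the abstract of [BM]. The first is due to [BM] for $n=1$ and to [AB] in general. Those papers also treat quotients of definable sets that are not groups, which we do not consider. Throughout, $G$ is as in the theorem.

**Corollary 8.** *For open $U\subseteq LG$, $x\in\tau^{-1}U$ and $n\ge0$, there is an isomorphism $\pi_n^{\rm def}(\tau^{-1}U,x)\cong\pi_n(U,\tau x)$, compatible with inclusions of open sets. For $n=0$ it is a bijection.*

*Proof.* Translate so that $x=1$. Realize $LG$ as a compact real algebraic matrix group $K$. Apply the theorem with $G'=K(M)$, $\psi=\mathrm{id}$ and $\varepsilon=1/i$, obtaining $f_i$, $g_i$ and $F^i$. Put $X=\tau^{-1}U$ and $Y=\mathrm{st}^{-1}U$.

By saturation, a definable subset of $X$ or $Y$ has compact image in $U$. So every definable subset of $Y$ lies in $D(M)\subseteq Y$ for some compact semialgebraic $D\subseteq U$. Taking the direct limit of (F3) over such $D$ gives $\pi_n^{\rm def}(Y)=\pi_n(U)$.

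Projecting straight-line homotopies by a semialgebraic tubular retraction onto $K$ gives:

$(*)$ For every real $\eta>0$, two pointed maps into $K(M)$ whose standard parts are uniformly close enough are joined by a pointed homotopy that moves standard parts by less than $\eta$.

Let $\alpha$ be a pointed map from the $n$-sphere to $X$. By (d) and $(*)$, the maps $f_i\alpha$ for large $i$ are all homotopic within $\mathrm{st}^{-1}D$, for one compact $D\subseteq U$. Let $\Phi[\alpha]\in\pi_n^{\rm def}(Y)$ be their class. For large $i$, $f_i$ carries any given homotopy in $X$ into $Y$, so $\Phi$ is well defined. It respects concatenation and inclusions of open sets. By $(*)$, it does not depend on the choice of the $f_i$.

Given a pointed sphere $\beta$ in $Y$, take $i$ large. Then $g_i\beta$ lies in $X$, and $f_jg_i\beta\simeq\beta$ in $Y$ for all $j\ge i$, by $(*)$. So $\Phi$ is onto.

If $\Phi[\alpha]=\Phi[\alpha']$, there is one compact $D\subseteq U$ such that $f_j\alpha\simeq f_j\alpha'$ within $\mathrm{st}^{-1}D$ for all large $j$. For large $j$, (d) shows that $g_j$ maps $\mathrm{st}^{-1}D$ into $X$, and that $F^j_t\alpha$ and $F^j_t\alpha'$ stay in $X$. Thus $\alpha\simeq g_jf_j\alpha\simeq g_jf_j\alpha'\simeq\alpha'$ in $X$. ∎

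Define the universal cover $\widetilde G$ by path classes, as in Section 3.

**Corollary 9.** *The projection $\tau$ lifts to a homomorphism of universal covers, giving an exact sequence $1\to G^{00}\to\widetilde G\to\widetilde{LG}\to1$.*

*Proof.* By Section 6, $Z\times S\to G$ and $LZ\times LS\to LG$ are finite coverings, and $G^{00}=Z^{00}\times S^{00}$. So it suffices to treat $Z$ and $S=K(M)$.

For $Z$, the lift is $r$. Since $r$ is the identity on $\Lambda$ and $\rho$ is onto, $r$ is onto and $\ker r\cong\ker\rho=Z^{00}$.

For $S$, choose semialgebraic coordinate balls $W_0\subseteq W$ around $1\in K$ such that $W$ contains $W_0W_0$ and all conjugates of $W_0$. For $x\in S^{00}$, let $j(x)$ be the class of any path from $1$ to $x$ in $W(M)$. Such a path can be chosen in $W_0(M)$. Hence $j\colon S^{00}\to\widetilde S$ is an injective homomorphism with normal image.

By (F3), extending real semialgebraic paths to $M$ gives a homomorphism $\widetilde K\to\widetilde S/j(S^{00})$. It is a morphism of extensions of $K$, and on the kernels it is the isomorphism $\pi_1(K)\to\pi_1^{\rm def}(S)$. So it is an isomorphism. ∎
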